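\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bCpb}{\overline{\mathbb C^+}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}

\title{The decay of the potential under finite and infinite changes of the bound states for the half-line matrix Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bound states of a half-line matrix Schr\"odinger operator with a general selfadjoint boundary condition can be changed by Gel'fand--Levitan transformations that keep the continuous part of the spectral measure. The estimates of Aktosun and Weder lose one moment of the potential at each step. We prove that there is no loss: a finite change preserves the class $L^1_\epsilon$ for every $\epsilon\ge0$, and the transformation formulas hold for all integrable potentials. We then treat infinitely many bound states. For a potential with a finite first moment, we determine all the discrete parts of the spectral measure that lead to an integrable potential. The only conditions are the summability of the square roots of the binding energies and the finiteness of the total mass. Finally, we show that finiteness is essential in the first result. For $0\le\epsilon<1$, the removal of all the negative-energy bound states takes a generic potential in $L^1_\epsilon$ out of that class.
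\end{abstract}

\section{Introduction}

We study the $n\times n$ matrix Schr\"odinger operator on the half line with a general selfadjoint boundary condition. We alter its bound states, keep the continuous part of its spectral measure, and ask how fast the new potential $\tilde V$ decays. Decay is measured in the classes $L^1_\epsilon$, $\epsilon\ge0$, with the norms
\[
\|V\|_\epsilon:=\int_0^\infty(1+x)^\epsilon\,|V(x)|\,dx,
\]
where $|\cdot|$ is the operator norm. Thus $L^1_0=L^1$.

The transformations in question go back to Gel'fand and Levitan \cite{GL}, and they are also known as the double commutation method \cite{GT}. Aktosun and Weder \cite{AW25} developed them for matrix potentials and general boundary conditions, assuming $V\in L^1_1$; see also their review \cite{AW25b}. By Theorems~6.3 and 8.5 of \cite{AW25}, the removal or addition of one bound state takes $L^1_{1+\epsilon}$ into $L^1_\epsilon$. Accordingly, the formulas for the new Jost and scattering matrices in Theorems~6.4 and 8.6 there require $V\in L^1_2$, and each further step costs another moment. We improve on this in three ways.

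\begin{enumerate}
\item[(i)] For a finite change of the negative-energy bound states, integrability of $V$ is enough, and $\tilde V\in L^1_\epsilon$ if and only if $V\in L^1_\epsilon$ (Theorem~\ref{t4.1}).

\item[(ii)] Let $V\in L^1_1$. Prescribe finitely or infinitely many bound states, with energies $-\kappa_j^2\le0$, multiplicities $m_j$, and Gel'fand--Levitan normalization matrices $C_j$. They are realized by an integrable potential with the same continuous spectral measure if and only if
\[
\sum_jm_j\kappa_j<\infty,\qquad\sum_j\tr C_j^2<\infty
\]
(Theorem~\ref{t6.1}). So the single moment that is used in \cite{AW25} for one bound state suffices for every admissible family. If $V$ is only integrable, any summable sequence of positive $\kappa_j$ can still be added, provided the normalization matrices are small enough (Theorem~\ref{t6.2}).

\item[(iii)] Statement (i) is false for infinite changes. For each $0\le\epsilon<1$, the removal of all the negative-energy bound states takes a Baire-generic $V\in L^1_\epsilon$ out of $L^1_\epsilon$ (Theorem~\ref{t7.3}). For $\epsilon\ge1$ there are only finitely many bound states, so this removal preserves $L^1_\epsilon$ exactly when $\epsilon\ge1$.
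\end{enumerate}
We do not determine the least moment for which (ii) holds, nor how much decay can be lost in (iii).

The following earlier work is the closest. The value $\epsilon=1$ in (i) is within the scope of the characterizations of scattering data in \cite{AM,M,AW21}, and we claim no novelty for it. For $n=1$, Lemma~2 of Boumenir and Tuan \cite{BT} asserts that the removal of an eigenvalue preserves $L^1$, on the basis of a monotonicity claim. Schimmer \cite{S} could not verify that claim, and both he and Weder \cite{W} arranged their proofs so as to avoid it. Theorem~\ref{t4.1} proves the assertion without monotonicity. On the full line with zero background, infinitely many bound states were added by Gesztesy, Karwowski, and Zhao \cite{GKZ}, and the integrable reflectionless potentials were classified by Hryniv, Melnyk, and Mykytyuk \cite{HMM}. Statement (ii) is a half-line matrix counterpart with an arbitrary background in $L^1_1$. Reflectionless potentials have a fixed sign. Ours do not, so a trace identity alone does not bound their $L^1$ norms.

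The proof of (ii) borrows several ideas. Proposition~\ref{p5.1} is modeled on Newman's inequality for M\"untz polynomials \cite{N}. Proposition~\ref{p5.2} is a half-line version of the Deift--Trubowitz trace formula \cite{DT}, with a uniform remainder. We also use almost analytic extensions as in \cite{HS} and finite propagation speed as in \cite{CGT}.

Section~\ref{s2} collects the preliminaries, and Section~\ref{s3} sets up the transformation for finite or infinite families. Section~\ref{s4} contains (i). In Section~\ref{s5} we obtain estimates that do not depend on the number of added bound states, and in Section~\ref{s6} we deduce (ii). Section~\ref{s7} contains (iii).

\section{The half-line matrix Schr\"odinger operator}\label{s2}

Facts quoted in this section without a reference are in Chapters~3 and 4 of \cite{AW21}. We consider
\begin{equation}\label{2.1}
-\psi''+V(x)\psi=k^2\psi\quad(x>0),\qquad B^\dagger\psi(0)-A^\dagger\psi'(0)=0,
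\end{equation}
where $V=V^\dagger\in L^1$ and
\begin{equation}\label{2.2}
A^\dagger B=B^\dagger A,\qquad A^\dagger A+B^\dagger B>0.
\end{equation}
Let $H$ be the corresponding selfadjoint operator. Its quadratic form is $\int(|u'|^2+u^\dagger Vu)$ plus a hermitian form in $u(0)$. The form domain is a closed subspace of the Sobolev space $H^1$ and does not depend on $V$. We write $c$ for positive constants, $\|\cdot\|$ for the $L^2$ norm, and $Q^\sharp(k):=Q(-k^*)^\dagger$.

The regular solution $\varphi(k,x)$ has the initial values $\varphi(k,0)=A$ and $\varphi'(k,0)=B$. The Jost solution satisfies $e^{-ikx}f(k,x)\to I$ as $x\to\infty$, for $k\in\bCpb\setminus\{0\}$. The Jost and scattering matrices are
\[
J(k):=f^\sharp(k,0)B-f'^{\,\sharp}(k,0)A,\qquad S(k):=-J(-k)J(k)^{-1}.
\]
For real $k\ne0$ we have $S(-k)=S(k)^\dagger=S(k)^{-1}$ and
\begin{equation}\label{2.3}
2ik\,\varphi(k,x)=f(k,x)J(-k)-f(-k,x)J(k).
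\end{equation}
Inverting the Wronskian relations for $f_\pm:=f(\pm k,x)$ gives
\begin{equation}\label{2.4}
f_+f_+^\dagger=f_-f_-^\dagger,\qquad f_+'f_+^\dagger-f_-'f_-^\dagger=2ikI.
\end{equation}
For $k$ in a compact subset of $\bCpb\setminus\{0\}$, the functions $e^{-ikx}f$ and $e^{ikx}\varphi$ are uniformly bounded. The integral equation for $f$ and the identities $[e^{\pm ikx}(\varphi'\mp ik\varphi)]'=e^{\pm ikx}V\varphi$ then give
\begin{equation}\label{2.5}
\begin{gathered}
|e^{-ikx}f-I|+|e^{-ikx}f'-ikI|+|e^{ikx}(\varphi'-ik\varphi)-J|\le c\int_x^\infty|V|,\\
|e^{ikx}(\varphi'+ik\varphi)|\le c\,e^{-2x\im k}+c\int_0^xe^{-2(x-y)\im k}\,|V(y)|\,dy.
\end{gathered}
\end{equation}
The matrix $J(k)$ is singular only at the points $i\kappa$ for which $-\kappa^2$ is an eigenvalue. The eigenfunctions there are $\varphi(i\kappa,x)v$ with $J(i\kappa)v=0$. For $x\ge y$, the kernel of $(H-k^2)^{-1}$ is $f(k,x)J^\sharp(k)^{-1}\varphi^\sharp(k,y)$.

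The spectral measure $\rho$ is the matrix measure for which $\hat u(\lambda):=\int\varphi(\sqrt\lambda,x)^\dagger u(x)\,dx$ defines a unitary map onto $L^2(\rho)$ that diagonalizes $H$ \cite{Wm}. By Stone's formula,
\begin{equation}\label{2.6}
d\rho=\frac{2k^2}\pi\,[J(k)^\dagger J(k)]^{-1}dk,\qquad\lambda=k^2>0.
\end{equation}
On $(-\infty,0]$ the measure $\rho$ is finite and consists of atoms at the eigenvalues. The atoms at negative energies are the matrices $C_j^2$ of \cite{AW25}.

Parseval's equality for compactly supported $u$ determines $\rho$. Indeed, the compactly supported elements of the domain form a core, so that equality determines the measures $\hat u^\dagger d\rho\,\hat u$. Moreover, for the matrix function $u=1_{[0,1]}\varphi(\sqrt{\lambda_0},\cdot)$ the transform $\hat u$ is invertible near $\lambda_0$.

If $V\in L^1_1$, there are finitely many eigenvalues, all negative, and $kJ(k)^{-1}$ is bounded near $0$ in $\bCpb$ \cite{AKW}. In that case
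\begin{equation}\label{2.7}
f(k,x)=e^{ikx}I+\int_x^\infty\mathcal K(x,y)e^{iky}dy,\qquad|\mathcal K(x,y)|\le c\int_{(x+y)/2}^\infty|V|.
\end{equation}
Hence $|f|\le ce^{-x\im k}$ on $\bCpb$, and $|f'|\le c(1+|k|)$ on $\bR$. By Schur's test, $\mathcal K$ is bounded on $L^2$. Finally, by \cite{AW21} and conditions (1) and (2) in Definition~4.1 of \cite{AW18},
\begin{equation}\label{2.8}
S(k)=S_\infty+\int_\bR F_s(t)e^{-ikt}dt,\qquad\int_0^\infty(1+t)\,|F_s'(t)|\,dt<\infty,
\end{equation}
where $F_s\in L^2(\bR)\cap L^\infty(\bR)$ is absolutely continuous on $(0,\infty)$.

\section{The Gel'fand--Levitan transformation}\label{s3}

A \emph{list} is a finite or infinite sequence of pairs $(\kappa_j,v_j)$, where the $\kappa_j\ge0$ are bounded, $v_j\in\bC^n$, and $\sum|v_j|^2<\infty$. It is \emph{reduced} if the $v_j$ belonging to any one value of $\kappa_j$ are linearly independent. We put
\[
\sigma:=\sum_jv_jv_j^\dagger\,\delta_{-\kappa_j^2},\qquad\Lambda:=\operatorname{diag}(\kappa_j^2),
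\]
and let $\xi(x):\ell^2\to\bC^n$ be the matrix with columns $\xi_j(x):=\varphi(i\kappa_j,x)v_j$. If the list is reduced and $\sigma$ consists of whole atoms of $\rho$, the $\xi_j$ are orthonormal eigenfunctions.

We \emph{add} a list by taking $s=1$ below. We \emph{remove} it by taking $s=-1$, and in that case we require the $\xi_j$ to be orthonormal eigenfunctions of $H$. Define
\begin{gather}
\Omega(x):=sI+\int_0^x\xi^\dagger\xi,\qquad\cA(x,y):=-\xi(x)\Omega(x)^{-1}\xi(y)^\dagger,\qquad K:=\xi\Omega^{-1}\xi^\dagger,\label{3.1}\\
\tilde V:=V-2K',\qquad\tilde A:=A,\qquad\tilde B:=B-K(0)A.\label{3.2}
\end{gather}
For a single energy, these are the transformations of Sections~6--9 of \cite{AW25}. Tildes mark the quantities belonging to \eqref{3.2}. With $R:=(k^2+\Lambda)^{-1}$, we also set
\begin{equation}\label{3.3}
\gamma_1(k,x):=I-\xi\Omega^{-1}R\,\xi'^\dagger,\qquad\gamma_2(k,x):=\xi\Omega^{-1}R\,\xi^\dagger.
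\end{equation}
The next proposition records the standard algebra in the generality that we need.

\begin{proposition}\label{p3.1}
Let $V\in L^1$, and add or remove a list.
\begin{enumerate}
\item[\rm(a)] The operator $\Omega(x)$ is invertible, $\tilde V-V$ is continuous and hermitian, and $(\tilde A,\tilde B)$ satisfies \eqref{2.2}.
\item[\rm(b)] Suppose that $R$ exists and $-u''+Vu=k^2u$. Then $\tilde u:=\gamma_1u+\gamma_2u'$ solves the equation with $\tilde V$, and
\[
\tilde B^\dagger\tilde u(0)-\tilde A^\dagger\tilde u'(0)=B^\dagger u(0)-A^\dagger u'(0).
\]
The image of $\varphi$ is the new regular solution $\tilde\varphi=\varphi+\int_0^x\cA(x,y)\varphi(k,y)\,dy$.
\item[\rm(c)] Parseval's equality holds for $\tilde\varphi$ and $\rho+s\sigma$ on compactly supported functions. In particular, $\tilde\rho=\rho+s\sigma$ if $\tilde V\in L^1$.
\item[\rm(d)] The outcome of successive transformations with integrable intermediate potentials depends only on the total change of the measure.
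\end{enumerate}
\end{proposition}

\begin{proof}
(a) Only the invertibility for $s=-1$ needs an argument. Since $\Omega+I$ is compact, injectivity suffices. If $\Omega(x)\alpha=0$, then $u=\xi\alpha$ vanishes on $(x,\infty)$. Its transform $\hat u$ is entire and vanishes on $(0,\infty)$ by \eqref{2.6}. Hence $u=0$ and $\alpha=0$.

(b) From $\xi''=V\xi+\xi\Lambda$ we obtain
\begin{equation}\label{3.4}
\xi'^\dagger\xi-\xi^\dagger\xi'=\Lambda\Omega-\Omega\Lambda,
\end{equation}
because the two sides have the same derivative and vanish at $0$. With $K_1:=\xi'\Omega^{-1}\xi^\dagger$ we have $K'=K_1+K_1^\dagger-K^2$. Put $\omega:=R(\xi'^\dagger u-\xi^\dagger u')$ and $u_1:=u'-\xi'\Omega^{-1}\omega$. Then $\omega'=\xi^\dagger u$ and $\tilde u=u-\xi\Omega^{-1}\omega$. By \eqref{3.4},
\[
(k^2+\Lambda)\Omega^{-1}\omega=\Omega^{-1}(\xi'^\dagger\tilde u-\xi^\dagger u_1).
\]
Differentiation now yields
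\[
\tilde u'=u_1-K\tilde u,\qquad u_1'=(V-k^2-K_1-K_1^\dagger)\tilde u+Ku_1,
\]
and therefore $\tilde u''=(\tilde V-k^2)\tilde u$. The new boundary expression is $B^\dagger\tilde u(0)-A^\dagger u_1(0)$, which equals the old one because $\xi$ satisfies the boundary condition. For $u=\varphi$ we have $\omega(0)=0$, and the last assertion follows.

(c) Let $G(x,y):=s\,\xi(x)\xi(y)^\dagger$. Substitution verifies the Gel'fand--Levitan equation
\begin{equation}\label{3.5}
\cA(x,y)+G(x,y)+\int_0^x\cA(x,t)G(t,y)\,dt=0,\qquad y\le x.
\end{equation}
View $\cA$ as a Volterra operator on $L^2(0,X)$. By \eqref{3.5}, the selfadjoint operator $(I+\cA)(I+G)(I+\cA)^\dagger-I$ has a kernel that vanishes for $y<x$. Hence
\begin{equation}\label{3.6}
(I+\cA)(I+G)(I+\cA)^\dagger=I.
\end{equation}
The new transform of $u$ is the old transform of $(I+\cA)^\dagger u$, so \eqref{3.6} is the required equality.

(d) The kernel used in a second step is $(I+\cA_1)G_2(I+\cA_1)^\dagger$, where $G_2$ is formed with the original $\varphi$. Thus $(I+\cA_2)(I+\cA_1)$ satisfies \eqref{3.6} with $G=G_1+G_2$, and similarly for more steps. The factor in \eqref{3.6} is unique, because a unitary operator of the form identity plus Volterra is the identity.
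\end{proof}

\section{The transformations to remove or add finitely many bound states}\label{s4}

In the next theorem the list consists of $m$ terms with the same $\kappa>0$. For an addition we assume that the vectors $J(i\kappa)v_j$ are linearly independent. This covers the removal and the addition of a bound state, as well as the decrease and the increase of a multiplicity. In all cases
\[
L:=\lim_{x\to\infty}e^{-s\kappa x}\xi(x)
\]
exists and has rank $m$. For $s=1$ its columns are $J(i\kappa)v_j/(2\kappa)$, by \eqref{2.5}, and for $s=-1$ we have $\xi=f(i\kappa,\cdot)L$. Let $P$ be the orthogonal projection onto the range of $L$, and let
\begin{equation}\label{4.1}
\cB(k):=I-\frac{2is\kappa}{k+is\kappa}\,P.
\end{equation}

\begin{theorem}\label{t4.1}
Assume only that $V\in L^1$.
\begin{enumerate}
\item[\rm(a)] For a removal and for an addition, respectively,
\begin{align}
|\tilde V(x)-V(x)|&\le c\int_x^\infty(1+y-x)\,e^{-2\kappa(y-x)}\,|V(y)|\,dy,\label{4.2}\\
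|\tilde V(x)-V(x)|&\le c\,(1+x)\,e^{-2\kappa x}+c\int_0^x(1+x-y)\,e^{-2\kappa(x-y)}\,|V(y)|\,dy.\label{4.3}
\end{align}
\item[\rm(b)] For every $\epsilon\ge0$, if $V\in L^1_\epsilon$ then $\tilde V\in L^1_\epsilon$.
\item[\rm(c)] We have $\tilde\rho=\rho+s\sigma$. For $k\in\bCpb\setminus\{0,i\kappa\}$, with $k$ real in the last formula,
\[
\tilde f=(\gamma_1f+\gamma_2f')\,\cB(k),\qquad\tilde J(k)=\cB(k)J(k),\qquad\tilde S(k)=\cB(-k)S(k)\cB(-k).
\]
\item[\rm(d)] Every nonnegative measure that differs from $\rho$ by finitely many atoms in $(-\infty,0)$ is reached by finitely many such steps. For every $\epsilon\ge0$, the resulting potential belongs to $L^1_\epsilon$ if and only if $V$ does.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $e^{-2s\kappa x}\Omega(x)\to sL^\dagger L/(2\kappa)$. Hence $|\xi|\le ce^{s\kappa x}$, $|\Omega^{-1}|\le ce^{-2s\kappa x}$, and $K\to2s\kappa P$. Put
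\[
\zeta:=\xi'-s\kappa\xi,\qquad D:=2s\kappa\,\Omega-\xi^\dagger\xi.
\]
The leading terms of $K'$ cancel exactly, and we obtain
\begin{gather}
K'=\zeta\Omega^{-1}\xi^\dagger+\xi\Omega^{-1}\zeta^\dagger+\xi\Omega^{-1}D\,\Omega^{-1}\xi^\dagger,\label{4.4}\\
\zeta'+s\kappa\zeta=V\xi,\qquad D'=-\xi^\dagger\zeta-\zeta^\dagger\xi.\label{4.5}
\end{gather}
By \eqref{4.4}, $|K'|\le c(z_1+z_2)$, where $z_1:=e^{-s\kappa x}|\zeta|$ and $z_2:=e^{-2s\kappa x}|D|$. For $s=1$ we integrate \eqref{4.5} from $0$ and find
\[
z_1(x)\le ce^{-2\kappa x}+c\int_0^xe^{-2\kappa(x-y)}|V(y)|\,dy,\qquad z_2(x)\le ce^{-2\kappa x}+c\int_0^xe^{-2\kappa(x-y)}z_1(y)\,dy.
\]
For $s=-1$ both $\zeta$ and $D$ vanish at infinity, and integration from there gives
\[
z_1(x)\le c\int_x^\infty e^{-2\kappa(y-x)}|V(y)|\,dy,\qquad z_2(x)\le c\int_x^\infty e^{-2\kappa(y-x)}z_1(y)\,dy.
\]
This proves (a). Part (b) follows from Fubini's theorem and $1+x\le(1+y)(1+|x-y|)$.

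Since $\tilde V\in L^1$, Proposition~\ref{p3.1}(c) gives $\tilde\rho$. As $x\to\infty$ we have $z_1\to0$, so $\gamma_1+ik\gamma_2\to\cB(-k)=\cB(k)^{-1}$. With Proposition~\ref{p3.1}(b), this identifies $\tilde f$. The $\gamma_i$ are even in $k$, so applying $u\mapsto\tilde u$ to \eqref{2.3} gives $\tilde J=\cB J$ for real $k$, and by analyticity in $\bC^+$. The formula for $\tilde S$ follows, and (c) is proved.

For (d), at each of the energies concerned we remove the whole atom and then add the new one. The reverse change is of the same kind, and by Proposition~\ref{p3.1}(d) it restores $V$. Hence (b) applies in both directions.
\end{proof}

\begin{remark}
Suppose $|V(x)|\le ce^{-\alpha x}$ with $\alpha>0$. According as $\alpha<2\kappa$, $\alpha=2\kappa$, or $\alpha>2\kappa$, the right-hand side of \eqref{4.3} is $O(e^{-\alpha x})$, $O(x^2e^{-2\kappa x})$, or $O(xe^{-2\kappa x})$. This removes the loss in the exponent in (8.40) of \cite{AW25}. Example~8.9 of \cite{AW25} attains the middle rate, so the factor $1+x-y$ in \eqref{4.3} cannot be omitted.
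\end{remark}

\section{The uniform estimates for added bound states}\label{s5}

Throughout this section $V\in L^1_1$, the operator $H$ has no bound states, and $M\ge1$. We add a finite reduced list with
\begin{equation}\label{5.1}
\kappa_j>0,\qquad\sum_j(\kappa_j+|v_j|^2)\le M.
\end{equation}
\emph{Constants may depend on $V,A,B,M$, but not on the list.} By Theorem~\ref{t4.1} and Proposition~\ref{p3.1}(d), we have $\tilde V\in L^1_1$ and $\tilde\rho=\rho+\sigma$. The functions $\tilde\xi_j:=\tilde\varphi(i\kappa_j,\cdot)v_j$ are orthonormal eigenfunctions of $\tilde H$. Our aim is to bound $\|\tilde V\|_0$, and we begin with the coefficients \eqref{3.3}.

\begin{proposition}\label{p5.1}
For $x\ge0$ and complex $k$ with $|k|\ge3M$, we have $|\gamma_1|+|\gamma_2|\le c$.
\end{proposition}

\begin{proof}
Fix $x$ and $\alpha$ with $\alpha^\dagger\Omega(x)\alpha=1$, and put $u:=\xi\alpha$. Then $|\alpha|^2+\int_0^x|u|^2=1$. The function $w:=\xi R\alpha$ satisfies $w''=(V-k^2)w+u$. For real $k\ne0$, variation of constants and \eqref{2.4} give
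\[
w(k,x)=\varphi(k,x)\sum_j\frac{v_j\alpha_j}{k^2+\kappa_j^2}+\frac{f(k,x)\,\check u(k)-f(-k,x)\,\check u(-k)}{2ik},
\]
where $\check u(k):=\int_0^xf(k,y)^\dagger u(y)\,dy$. The same formula with $\varphi'$ and $f'$ gives $w'$. The sum over $j$ is at most $\sqrt M/k^2$ in norm. By \eqref{2.3}, $|\varphi|+|\varphi'|\le c(1+|k|)^2/|k|$. By \eqref{2.7} and Plancherel's theorem, the norm of $\check u$ in $L^2(\bR)$ is at most $c$. Consequently, the rational function
\[
\frac{k^3}{(k+i)^3}\,\prod_j\frac{k-i\kappa_j}{k+i\kappa_j}\;\big(w(k,x),\,w'(k,x)\big)
\]
has norm at most $c$ in $L^2(\bR)$. It has no poles in $\bCpb$ and vanishes at infinity, so it is bounded by $c(\im k)^{-1/2}$ in $\bC^+$.

On $|k|=2M$ the product over $j$ has modulus at least $e^{-2}$. Since $w$ is even in $k$, we get $|w|+|w'|\le c|\im k|^{-1/2}$ on that whole circle, and this bound is integrable. Cauchy's formula now bounds $w$ and $w'$ for $|k|\ge3M$. It also bounds $\xi(x)\alpha$, which is the coefficient of $k^{-2}$ in $w$. Thus $\xi\Omega^{-1/2}$, $\xi R\Omega^{-1/2}$, and $\xi'R\Omega^{-1/2}$ are bounded, and the claim follows from \eqref{3.3}.
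\end{proof}

Let $h:=\gamma_1f+\gamma_2f'$, and let $\tilde g(k,x)$ be the diagonal of the kernel of $(\tilde H-k^2)^{-1}$. By Proposition~\ref{p3.1}(b), $h$ solves the new equation and $\tilde B^\dagger h(k,0)-\tilde A^\dagger h'(k,0)=J^\sharp(k)$. By Proposition~\ref{p5.1}, it is square integrable for large $k\in\bC^+$. Hence, first for such $k$ and then by analytic continuation,
\begin{equation}\label{5.2}
h=\tilde f\,(\tilde J^\sharp)^{-1}J^\sharp,\qquad\tilde g=h\,(J^\sharp)^{-1}\tilde\varphi^\sharp.
\end{equation}
Fix a real even $\chi\in C_c^\infty(\bR)$ with $\chi=1$ on $[-3M,3M]$ and $\int\chi=0$. Put $\theta(k):=\chi(k)-\chi(2k)$. For $\eta\in\{1,\frac12,\frac14,\dots\}$, define
\[
T_\eta(x):=\int_\bR\theta(k/\eta)\,k^2\,\tilde g(k,x)\,dk.
\]
The next proposition reduces our task to estimating the $T_\eta$.

\begin{proposition}\label{p5.2}
There is a function $\Delta\in L^1$, independent of the list, such that
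\[
\Big|\tilde V-V+4\sum_j\kappa_j\tilde\xi_j\tilde\xi_j^\dagger-\frac4\pi\sum_\eta T_\eta\Big|\le\Delta.
\]
\end{proposition}

\begin{proof}
Extend $\chi$ to $\bC$ by $\chi(a+ib):=[\chi(a)+ib\chi'(a)]\chi(b)$. The extension is even and compactly supported, equals $1$ for $|k|\le3M$, and satisfies $|\bar\partial\chi|\le c|\im k|$. Write
\[
\mathcal I[Q]:=\frac{8i}\pi\iint_{\bC^+}\bar\partial\chi\;k^2Q\;da\,db.
\]
The function $k^2\tilde g$ is continuous up to $\bR$, including the origin. Its poles are simple, and the $j$th term of the list contributes the residue $\kappa_j\tilde\xi_j\tilde\xi_j^\dagger/(2i)$ at $i\kappa_j$. Since $\sum_\eta\theta(k/\eta)=\chi(k)$ for $k\ne0$, Stokes' theorem gives
\[
\mathcal I[\tilde g]=\frac4\pi\sum_\eta T_\eta-4\sum_j\kappa_j\tilde\xi_j\tilde\xi_j^\dagger.
\]
By \eqref{5.2}, $\tilde g=(\gamma_1f+\gamma_2f')(J^\sharp)^{-1}(\gamma_1\varphi+\gamma_2\varphi')^\sharp$. Replacing $f$ and $\varphi$ by their leading terms from \eqref{2.5} produces
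\[
g_0:=\frac i{2k}(\gamma_1+ik\gamma_2)(\gamma_1^\sharp-ik\gamma_2^\sharp).
\]
On the support of $\bar\partial\chi$, Proposition~\ref{p5.1} shows that $|\tilde g-g_0|$ is at most a constant times the sum of the right-hand sides in \eqref{2.5}. The $x$-integral of that sum is at most $c/\im k$. Hence $|\mathcal I[\tilde g-g_0]|\le\Delta$ for a fixed $\Delta\in L^1$.

It remains to show that $\mathcal I[g_0]=\tilde V-V$. By \eqref{3.4},
\[
\gamma_2\gamma_1^\sharp-\gamma_1\gamma_2^\sharp=\xi\Omega^{-1}\big[R\Omega-\Omega R+R(\Lambda\Omega-\Omega\Lambda)R\big]\Omega^{-1}\xi^\dagger=0.
\]
Therefore
\[
k^2g_0=\frac{ik}2\big(\gamma_1\gamma_1^\sharp+k^2\gamma_2\gamma_2^\sharp\big)=\frac{ik}2I-\frac{iK'}{2k}+O(k^{-3})
\]
is odd and analytic for $|k|>M$. The integrand of $\mathcal I[g_0]$ is even, so its integral over $\bC^+$ is half of that over $\bC$. By Stokes' theorem,
\[
\mathcal I[g_0]=-4i\cdot\frac1{2\pi i}\oint_{|k|=3M}k^2g_0\,dk=-2K'.\qedhere
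\]
\end{proof}

Fix an even $\theta_1\in C_c^\infty(\bR\setminus\{0\})$ that equals $1$ on the support of $\theta$, and put
\[
\ell:=13\,\eta^{-3/2}.
\]
At frequency $\eta$, the bound states can contribute as much as $\eta^{-4}$ to $\|h\|^2$. The key point is that this contribution is not seen beyond $x=\ell$.

\begin{proposition}\label{p5.3}
If $\re k/\eta\in\operatorname{supp}\theta_1$ and $0<\im k\le1/\ell$, then
\[
\int_\ell^\infty|h(k,x)|^2dx\le\frac c{\im k}.
\]
\end{proposition}

\begin{proof}
Let $z:=k^2$, and let $v$ be a unit vector. By Green's identity, the spectral transform of $hv$ is $J^\sharp(k)v/(\lambda-z)$. So, for $E$ bounded on the spectrum,
\begin{equation}\label{5.3}
\|E(\tilde H)hv\|^2=\int\frac{|E(\lambda)|^2}{|\lambda-z|^2}\,(J^\sharp v)^\dagger\,(d\rho+d\sigma)\,(J^\sharp v).
\end{equation}
For $E=1$ the contribution of $\rho$ is $\|fv\|^2\le c/\im k$. Also $|z+\kappa_j^2|\ge|\re k|^2\ge c\eta^2$. Thus $E=1$ proves the claim for $\eta$ bounded away from $0$, and we may assume that $\eta$ is small.

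Put $\nu:=\eta^{2/3}$, $\tau:=\eta^{-3/2}$, $r:=\sqrt{\lambda+\nu^2}$, and $r_0:=\sqrt{(\re k)^2+\nu^2}$. With $\operatorname{sinc}t:=\sin t/t$, define
\[
E(\lambda):=\Big[\operatorname{sinc}^{12}\big(\tau(r-r_0)\big)+\operatorname{sinc}^{12}\big(\tau(r+r_0)\big)\Big]\prod_{\kappa_j>\nu}\sin^2\Big(\frac\pi2\sqrt{1+\lambda/\kappa_j^2}\Big).
\]
This is an entire function of $\lambda$, and the product has at most $M/\nu$ factors. It has the following properties.
\begin{enumerate}
\item[(1)] As a function of $\sqrt\lambda$, it is integrable on $\bR$ and has exponential type at most $12\tau+\pi M\nu^{-2}\le\ell$.
\item[(2)] We have $|E|\le2$ on $[-\nu^2,\infty)$.
\item[(3)] We have $|E(-\kappa_j^2)|\le c\eta^2$ for all $j$. For $\kappa_j>\nu$ the value is zero. For $\kappa_j\le\nu$ we have $0\le r\le\nu$, so $\tau|r\pm r_0|\ge\tau(r_0-\nu)\ge c\eta^{-1/6}$.
\item[(4)] We have $E(z)\to1$ uniformly as $\eta\to0$. Indeed, at $\lambda=z$ we have $\tau|r-r_0|\le c\eta/\nu\to0$, while $\tau r_0\to\infty$. Each factor in the product is $1+O(\eta^4\nu^{-4})$, and $M\eta^4\nu^{-5}\to0$.
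\end{enumerate}

If $u$ is supported in $[0,\delta]$, then $\cos(t\sqrt{\tilde H})u$ is supported in $[0,\delta+|t|]$. For bounded potentials this is the usual energy estimate in the region $x>\delta+|t|$, and it extends to integrable potentials by strong resolvent convergence. By (1) and the Paley--Wiener theorem, $E(\tilde H)u$ is then supported in $[0,\delta+\ell]$. The same holds for $E_1(\lambda):=(E(\lambda)-E(z))/(\lambda-z)$.

With a smooth cutoff, write $hv=u_0+u_1$, where $u_1$ is in the domain of $\tilde H$ and both $u_0$ and $(\tilde H-z)u_1$ are supported in $[0,\delta]$. Then
\[
(E(\tilde H)-E(z))hv=(E(\tilde H)-E(z))u_0+E_1(\tilde H)(\tilde H-z)u_1.
\]
Letting $\delta\to0$, we see that $E(\tilde H)hv=E(z)hv$ on $(\ell,\infty)$. By (2) and (3), the right-hand side of \eqref{5.3} is at most $c/\im k+c$. Now (4) completes the proof.
\end{proof}

We can now estimate $T_\eta$, treating $x<\ell$ and $x>\ell$ separately.

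\begin{proposition}\label{p5.4}
We have
\[
\|T_\eta\|_0\le c\,\eta^{1/2}+c\,\eta\sum_j\min\{\kappa_j^2/\eta^2,\ \eta^2/\kappa_j^2\}.
\]
\end{proposition}

\begin{proof}
\emph{The region $x<\ell$.} Point evaluation is bounded on the form domain. Hence the expansion $\tilde g=\int(\lambda-k^2)^{-1}\tilde\varphi\,d\tilde\rho\,\tilde\varphi^\dagger$ converges absolutely off the spectrum, and
\[
T_\eta=\eta\int\Xi(\lambda/\eta^2)\,\tilde\varphi\,d\tilde\rho\,\tilde\varphi^\dagger,\qquad\Xi(\mu):=\lim_{b\downarrow0}\int\frac{\theta(k)\,k^2\,dk}{\mu-(k+ib)^2}.
\]
The last integral is $O((1+|\mu|)^{-1})$ uniformly for small $b$, because $\theta\in C_c^\infty(\bR\setminus\{0\})$. Also $\Xi$ is smooth near $0$, and $\Xi(0)=-\int\theta=0$. Therefore $|\Xi(\mu)|\le c\min\{|\mu|,1/|\mu|\}$. Since $\|\tilde\xi_j\|=1$, the contribution of the atoms is bounded by the second term in the claim.

For the continuous part, note that $G\ge0$, so \eqref{3.6} shows that $I+\cA$ is a contraction on $L^2(0,\ell)$. Moreover, $k\varphi J^{-1}$ is bounded for real $k$, by \eqref{2.3}. With \eqref{2.6} we get
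\[
\int_0^\ell\tr(\tilde\varphi\,d\rho\,\tilde\varphi^\dagger)\,dx\le\int_0^\ell\tr(\varphi\,d\rho\,\varphi^\dagger)\,dx\le c\,\ell\,dk.
\]
So this part contributes at most $c\,\ell\,\eta\int_0^\infty|\Xi(k^2/\eta^2)|\,dk\le c\,\ell\eta^2\le c\,\eta^{1/2}$.

\emph{The region $x>\ell$.} For real $k$, \eqref{2.3} and \eqref{5.2} give
\[
\tilde g=\frac i{2k}\big(hh^\dagger+hSh^\sharp\big).
\]
The matrix $(\tilde J^\sharp)^{-1}J^\sharp$ is unitary by Theorem~\ref{t4.1}(c), so $hh^\dagger=\tilde f\tilde f^\dagger$. By \eqref{2.4} this is even in $k$, and it does not contribute to $T_\eta$. Thus
\[
T_\eta=\frac i2\int\theta_1(k/\eta)\,h\,\Sigma\,h^\sharp\,dk,\qquad\Sigma(k):=\theta(k/\eta)\,k\,S(k)=\int\Gamma(t)e^{-ikt}dt,
\]
where the last equality defines $\Gamma$. Note that $\Gamma$ does not depend on the list. We claim that
\begin{equation}\label{5.4}
\|\Gamma\|_{L^2(\bR)}\le c\,\eta^{3/2},\qquad\int_\ell^\infty t\,|\Gamma(t)|\,dt\le c.
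\end{equation}
The first bound is Plancherel's theorem. For the second, use \eqref{2.8} and a smooth cutoff to write $F_s=F_1+F_2$. Here $F_1$ is supported in $[1,\infty)$ with $\int t|F_1'|<\infty$, and $F_2$ is bounded and supported in $(-\infty,2]$. Then
\[
i\Gamma=\phi_\eta'S_\infty+\phi_\eta'*F_2+\phi_\eta*F_1',
\]
where $\phi_\eta(t)=\eta\phi(\eta t)$ for a fixed Schwartz function $\phi$. Since $\eta\ell\ge\eta^{-1/2}$, the first two terms contribute $O(1)$. The third contributes at most
\[
2\int|\phi|\int t|F_1'|+2\int|F_1'|\int_{\ell/2}^\infty t|\phi_\eta|\le c.
\]

Put $t_p:=2^p\ell$. Split $\Sigma=\sum_{p\ge0}\Sigma_p$ according to the ranges $t\le t_0$ and $t_{p-1}<t\le t_p$. Each $\Sigma_p$ is analytic in $\bC^+$. Let $Z_p$ be the set of $k=a+ib$ with $a/\eta\in\operatorname{supp}\theta_1$ and $0<b\le1/t_p$. On each horizontal section of $Z_p$,
\begin{equation}\label{5.5}
\int|\Sigma_0|\,da\le c\,\eta^2,\qquad\int|\Sigma_p|\,da\le c\,\eta\int_{t_{p-1}}^{t_p}|\Gamma|\quad(p\ge1),
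\end{equation}
where the first bound uses \eqref{5.4} and the Cauchy--Schwarz inequality. In the $p$th term we extend $\theta_1(a/\eta)$ to
\[
\Theta_p(a+ib):=\big[\theta_1(a/\eta)+i(b/\eta)\theta_1'(a/\eta)\big]\chi_1(t_pb),
\]
where $\chi_1$ is smooth, equals $1$ on $[0,\frac12]$, and vanishes on $[1,\infty)$. Since $t_p\ge1/\eta$, we have $|\bar\partial\Theta_p|\le c\,t_p^2\,b$. Stokes' theorem gives, for every $X\ge\ell$,
\begin{equation}\label{5.6}
\int_X^\infty|T_\eta|\le c\sum_p\iint_{Z_p}t_p^2\,b\,|\Sigma_p(k)|\,\|h(k,\cdot)\|_{L^2(X,\infty)}\,\|h(-k^*,\cdot)\|_{L^2(X,\infty)}\,da\,db.
\end{equation}
By Proposition~\ref{p5.3}, the product of the two norms is at most $c/b$. By \eqref{5.4} and \eqref{5.5}, the sum is therefore at most $c\,\ell\eta^2+c\,\eta\le c\,\eta^{1/2}$.
\end{proof}

\section{The transformation to add infinitely many bound states}\label{s6}

We now determine all the discrete parts that are compatible with an integrable potential and with the continuous spectral measure of a given $V\in L^1_1$.

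\begin{theorem}\label{t6.1}
Let $V\in L^1_1$, and let $\tilde\rho$ be a nonnegative matrix measure that equals $\rho$ on $(0,\infty)$.
\begin{enumerate}
\item[\rm(a)] The measure $\tilde\rho$ is the spectral measure of an operator of the form \eqref{2.1} with an integrable potential if and only if its restriction to $(-\infty,0]$ is the measure $\sigma$ of a reduced list with $\sum\kappa_j<\infty$. Equivalently, that restriction is a sum of atoms $C_j^2\delta_{-\kappa_j^2}$ of ranks $m_j$ with $\sum m_j\kappa_j<\infty$ and $\sum\tr C_j^2<\infty$.
\item[\rm(b)] In that case such an operator is obtained by removing the bound states of $H$ and then adding the list by \eqref{3.1} and \eqref{3.2}.
\item[\rm(c)] Suppose moreover that $H$ has no bound states and that all $\kappa_j$ are positive. Add the terms of the list one at a time, and let $\cB_j$ be the factors \eqref{4.1} that arise. Then the potentials converge to $\tilde V$ in $L^1$, the limit $\cB:=\lim\cB_N\cdots\cB_1$ exists on $\bCpb\setminus\{0\}$, and
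\[
\tilde J(k)=\cB(k)J(k),\qquad\tilde S(k)=\cB(-k)S(k)\cB(k)^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\tilde\rho$ belongs to an operator $\tilde H$ with an integrable potential. By Section~\ref{s2}, only the summability of the $\kappa_j$ has to be shown. We have $|u(0)|^2\le\delta\int|u'|^2+c_\delta\int_0^1|u|^2$ for every $\delta>0$. Hence $2\tilde H$ is bounded below by $n$ copies of a scalar Neumann operator with an integrable potential. After an even reflection, summability follows from the min-max principle and Weidl's inequality \cite{Wl}
\[
\sum|\lambda_j|^{1/2}\le c\int_\bR|W|
\]
for the negative eigenvalues of $-d^2/dx^2+W$ on the line.

For the converse and for (b), Theorem~\ref{t4.1} allows us to assume that $H$ has no bound states. Let $\tilde V_N$ result from adding the first $N$ terms of the list. Here any $\kappa_j=0$ is replaced by a number $\delta_N>0$ that differs from all the $\kappa_j$ and tends to $0$. These lists satisfy \eqref{5.1} with one $M$. By Proposition~\ref{p5.4},
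\begin{equation}\label{6.1}
\sum_{\eta\le\eta_0}\|T_{\eta,N}\|_0\le c\,\eta_0^{1/2}+c\sum_j\min\{\kappa_j,\eta_0\},\qquad0<\eta_0\le1,
\end{equation}
uniformly in $N$. Proposition~\ref{p5.2} then gives $\|\tilde V_N\|_0\le c$. The matrices $\xi_N$ and $\xi_N'$ converge to $\xi$ and $\xi'$ locally uniformly, and hence $\tilde V_N-\tilde V\to0$ locally uniformly. Fatou's lemma gives $\tilde V\in L^1$, and Proposition~\ref{p3.1}(c) identifies its spectral measure. This proves (a) and (b).

For (c) we must show that $\limsup_N\int_X^\infty|\tilde V_N-V|\to0$ as $X\to\infty$. The functions $\tilde\xi_{j,N}$ converge to $\tilde\xi_j$ locally uniformly. All of them, including the limit, have norm one, so they converge in $L^2$. Similarly, for $k\in\bC^+$ with $\re k\ne0$, we have $h_N\to h$ locally uniformly. The limit is in $L^2$ by Fatou's lemma, so \eqref{5.3} with $E=1$ applies to it as well. That formula shows that the norms converge, and hence $h_N\to h$ in $L^2$.

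By dominated convergence in \eqref{5.6}, we obtain $\lim_X\limsup_N\int_X^\infty|T_{\eta,N}|=0$ for each $\eta$. Together with \eqref{6.1} and Proposition~\ref{p5.2}, this proves the convergence in $L^1$. For $k\ne0$ the Jost matrix depends continuously on the potential in $L^1$ and on the boundary matrices. The remaining formulas therefore follow from Theorem~\ref{t4.1}(c).
\end{proof}

If only the energies and the directions are prescribed, no moment is needed.

\begin{theorem}\label{t6.2}
Let $V\in L^1$, and let $(\kappa_j,v_j)$ be a list with $\kappa_j>0$. Assume that for each $\kappa$ the vectors $J(i\kappa)v_j$ with $\kappa_j=\kappa$ are linearly independent. There exist $t_j\in(0,1]$ such that adding $(\kappa_j,t_jv_j)$ gives an integrable potential if and only if $\sum\kappa_j<\infty$.
\end{theorem}

\begin{proof}
Necessity follows as in Theorem~\ref{t6.1}. For sufficiency, consider first the addition of a single term $(\kappa,tv)$ with $J(i\kappa)v\ne0$. Let $\xi,\zeta,\Omega,D$ refer to $t=1$, and put $\Omega_t:=\Omega+t^{-2}-1\ge\Omega$. Then \eqref{4.4} becomes
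\[
K_t'=\frac{\zeta\xi^\dagger+\xi\zeta^\dagger}{\Omega_t}+\frac{D\,\xi\xi^\dagger}{\Omega_t^2}+2\kappa(t^{-2}-1)\frac{\xi\xi^\dagger}{\Omega_t^2}.
\]
As $t\to0$, the first two terms tend to zero in $L^1$ by dominated convergence. The last one has $L^1$ norm at most $2\kappa$, because $\Omega_t'=|\xi|^2$. So we can choose $t_1,t_2,\dots$ in turn in such a way that the $j$th step changes the potential by at most $5\kappa_j$ in $L^1$. The potentials converge in $L^1$, and by Proposition~\ref{p3.1}(d) their local limit is $\tilde V$.
\end{proof}

\section{The transformation to remove all bound states}\label{s7}

Fix $A$ and $B$. For $V\in L^1$, let $\cR V$ be the potential obtained by removing $\sigma:=\rho|_{(-\infty,0)}$. We first show that $\cR$ is continuous at potentials of compact support.

\begin{proposition}\label{p7.1}
Let $V$ have compact support, and let $V_i$ be bounded in $L^1$ and converge to $V$ in $L^1_{\rm loc}[0,\infty)$. Then $\sigma_i\to\sigma$ weakly and $\cR V_i\to\cR V$ in $L^1_{\rm loc}[0,\infty)$.
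\end{proposition}

\begin{proof}
After the addition of a constant, the forms of the $H_i$ are uniformly coercive in $H^1$. For $u\in H^1$ we have $(V_i-V)u\to0$ in $L^1$, since $u$ vanishes at infinity. Hence $H_i\to H$ in the strong resolvent sense. Also $\varphi_i$ and $\varphi_i'$ converge locally uniformly in $(k,x)$. The test functions used in Section~\ref{s2} to determine $\rho$ now show that $\rho_i\to\rho$ vaguely. Since $\rho(\{0\})=0$ and the spectra are uniformly bounded below, $\sigma_i\to\sigma$ weakly.

It follows that the kernels $G_i=-\int\varphi_i\,d\sigma_i\,\varphi_i^\dagger$ converge in $C^1$ on compact sets. After rescaling $[0,x]$ to $[0,1]$, equation \eqref{3.5} is a Fredholm equation with the parameter $x$, and it is uniquely solvable by \eqref{3.6}. Therefore $\cA_i(x,x)$ converges in $C^1$ on compact sets.
\end{proof}

Next we examine the effect of the removal on a small, distant bump. Fix a continuous scalar function $w\ge0$ supported in $[-1,0]$, with $\int w=1$. For $\tau\ge0$, let $f_\tau(k,x)$, $x\in\bR$, be the scalar Jost solution for $\tau w$. Consider data $d=(\kappa_j,q_j)_{j=1}^N$ with $\kappa_j>0$ and $q_j\in\bC^n$, such that the functions $e^{-\kappa_jx}q_j$ are linearly independent. Let $\xi$ have the columns $f_\tau(i\kappa_j,x)q_j$, and set
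\[
\Omega:=-\int_x^\infty\xi^\dagger\xi,\qquad K:=\xi\Omega^{-1}\xi^\dagger,\qquad U(x;d,\tau):=\tau w(x)I-2K'(x).
\]
The quantities $K,\gamma_1,\gamma_2$ do not change when the columns are multiplied by nonzero constants. Hence they are constant in $x$ if $\tau=0$ or $x\ge0$, and $U$ vanishes there. The dependence on $(d,\tau)$ is smooth, so $U/\tau$ is jointly continuous up to $\tau=0$. We denote $\tau$-derivatives at $\tau=0$ by a dot.

\begin{proposition}\label{p7.2}
Let $\var\beta$ be the total variation on $[0,1]$ of
\[
\beta(\eta):=\prod_j\Big(\frac{\eta-\kappa_j}{\eta+\kappa_j}\Big)^2.
\]
Then $\var\beta\le(n+1)e^{2n}\big(\int_{-\infty}^0|\dot U|\big)^n$.
\end{proposition}

\begin{proof}
Identity \eqref{3.4} holds, since both sides vanish at $+\infty$. So $h:=\gamma_1f_\tau+\gamma_2f_\tau'$ solves the equation with the potential $U$. For $\tau=0$ or $x\ge0$ it equals $e^{ikx}Y(k)$, where
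\[
Y(k):=\gamma_1+ik\gamma_2=I+q\,\Omega_0^{-1}(\Lambda^{1/2}-ik)^{-1}q^\dagger.
\]
Here $q:=(q_1,\dots,q_N)$ and $\Omega_0:=\Omega(0)$. Since $q^\dagger q=-\Lambda^{1/2}\Omega_0-\Omega_0\Lambda^{1/2}$, we find
\[
\det Y(k)=\frac{\det(-ik-\Omega_0\Lambda^{1/2}\Omega_0^{-1})}{\det(\Lambda^{1/2}-ik)}=\prod_j\frac{k-i\kappa_j}{k+i\kappa_j}.
\]

For $y\le-1$, the $j$th column of $\xi(y)$ is a multiple of $(e^{-\kappa_jy}+b_j(\tau)e^{\kappa_jy})q_j$, with $b_j(0)=0$. For a given $x\le-1$, normalize that multiple to be $e^{\kappa_jx}$. At $\tau=0$ the values $\xi(x),\xi'(x),\Omega(x)$ are then independent of $x$, and their $\tau$-derivatives are $O(|x|e^{2x\min\kappa_j})$. Hence $\dot U,\dot\gamma_1,\dot\gamma_2$ decay exponentially as $x\to-\infty$.

For real $k\ne0$, the Volterra equations give
\[
\dot h=\int_x^0\frac{\sin k(y-x)}k\,e^{iky}\,\dot U(y)\,dy\;Y(k),\qquad\dot f=\int_x^0\frac{\sin k(y-x)}k\,e^{iky}\,w(y)\,dy.
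\]
As $x\to-\infty$ we have $\dot h=\gamma_1\dot f+\gamma_2\dot f'+o(1)$. Comparing the coefficients of $e^{-ikx}$, we obtain
\[
\int e^{2iky}\dot U(y)\,dy=Y(-k)\,Y(k)^{-1}\int e^{2iky}w(y)\,dy.
\]
Take determinants and continue analytically to $k=-i\eta$. This gives
\[
\beta(\eta)=\Big(\int e^{2\eta y}w(y)\,dy\Big)^{-n}\det\int e^{2\eta y}\dot U(y)\,dy.
\]
On $[0,1]$ the first factor is monotone, with values in $[1,e^{2n}]$. The norm and the variation of the last integral are each at most $\int|\dot U|$. The claim follows.
\end{proof}

We can now show that Theorem~\ref{t4.1}(d) does not extend to infinite changes.

\begin{theorem}\label{t7.3}
Let $0\le\epsilon<1$. For every $n$ and every boundary condition, the set of $V$ with $\cR V\in L^1_\epsilon$ is meager in the Banach space of hermitian potentials in $L^1_\epsilon$.
\end{theorem}

\begin{proof}
For a compactly supported $V$, form $\beta$ from its bound states, repeated according to multiplicity.

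\emph{Step 1. A small perturbation makes $\var\beta$ arbitrarily large.} Let $V$ be supported in $[0,x_0]$ and have $N$ bound states. Put
\[
V_X:=V-2\pi^2X^{-2}\,1_{[X,2X]}\,I,
\]
so that $\|V_X-V\|_\epsilon=O(X^{\epsilon-1})$. For large $X$ there are at least $N+1$ bound states. To see this, combine an $N$-dimensional space of compactly supported functions on which the form of $H$ is negative with a half sine wave on $[X,2X]$. By Neumann bracketing at $x_0$, $X$, and $2X$, the number of bound states stays bounded. By the min-max principle, the lowest $N$ eigenvalues converge to those of $H$, and the others tend to $0$.

Thus $\beta_X\to\beta$ on $(0,1]$, while $\beta_X(0)=1$ and $\beta_X$ vanishes at a point tending to $0$. Hence $\liminf\var\beta_X\ge\var\beta+2$, and we may repeat the construction.

\emph{Step 2. A further small perturbation makes $\|\cR V\|_\epsilon$ large.} Let $\delta>0$ and $Q>0$. Let $V$ be supported in $[0,x_0]$, with an orthonormal basis $\xi_1,\dots,\xi_N$ of bound states, and put $d:=(\kappa_j,\xi_j(x_0))$. The function $U(x;d,\tau)$ does not depend on the choice of this basis. By Step~1 and Proposition~\ref{p7.2}, we may assume that $\int|\dot U|>Q$. Choose $r>1$ and a positive integer $p$ such that
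\begin{equation}\label{7.1}
\int_{-r}^0|U(x;d,\tau)/\tau|\,dx>Q,\qquad0\le\tau\le\delta/p.
\end{equation}
For large $X$, put $\tau_X:=\delta p^{-1}X^{-\epsilon}$ and $X_i:=X(1+i/p)$, and now let
\[
V_X(x):=V(x)+\tau_X\sum_{i=1}^pw(x-X_i)\,I.
\]
Then $\|V_X-V\|_\epsilon\le3\delta$.

Since $V_X\ge V$, the measure $\sigma_X$ is given by a reduced list with at most $N$ terms. By Proposition~\ref{p7.1}, $\sigma_X\to\sigma$. Along a sequence $X\to\infty$ these lists converge to a list representing $\sigma$. The ranks of the atoms of $\sigma$ add up to $N$, so the limit list is reduced and has $N$ terms. We use it to choose the basis above. Then the data $d_X:=(\kappa_j^X,\xi_j^X(x_0))$ converge to $d$.

On $[x_0,\infty)$ the potential $V_X$ is a nonnegative scalar. Hence $\xi_j^X(x)=u(x)\,\xi_j^X(x_0)$ there, where the decaying scalar solution $u$ satisfies $u>0$ and $u'\le-\kappa u$, with $\kappa=\kappa_j^X$. Put $t:=x-X_i$. For $0\le t\le X/(2p)$, the function $u$ is a positive multiple of $e^{-\kappa t}+be^{\kappa t}$. The two inequalities at $t=X/(2p)$ give $|b|\le e^{-\kappa X/p}$, and beyond that point $u$ decays at least at the rate $\kappa$. After normalization, $u$ therefore differs from $f_{\tau_X}(i\kappa,t)$ by $O(e^{-cX})$, both in $C^1[-r,0]$ and in $L^2(-r,\infty)$.

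For a removal we have $\Omega(x)=-\int_x^\infty\xi^\dagger\xi$, and so
\[
\cR V_X(X_i+t)=U(t;d_X,\tau_X)+O(e^{-cX}),\qquad-r\le t\le0.
\]
By \eqref{7.1} and the continuity of $U/\tau$, for large $X$ in our sequence we obtain
\[
\|\cR V_X\|_\epsilon\ge p\,X^\epsilon\tau_XQ=\delta Q.
\]

\emph{Step 3. Conclusion.} Since $\delta$ and $Q$ were arbitrary, for each integer $m$ the set $\{V:\|\cR V\|_\epsilon>m\}$ contains a dense set of compactly supported potentials. By Proposition~\ref{p7.1}, it contains a neighborhood of each of them. Its complement is therefore nowhere dense, and the theorem follows.
\end{proof}

\begin{remark}
Take $n=1$ and $\epsilon=0$. By Marchenko's uniqueness theorem \cite{M}, a scalar potential is determined by any measure for which Parseval's equality holds. Hence, for a generic integrable $V$, the measure $\rho|_{[0,\infty)}$ is not the spectral measure of any integrable potential. The hypothesis $V\in L^1_1$ in Theorem~\ref{t6.1} thus cannot be weakened to $V\in L^1$.
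\end{remark}

\end{document}
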